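\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\case}[1]{\bigskip\noindent{\bf The Case #1}\par\nopagebreak\smallskip}

\begin{document}
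\title{Notes on Finite Groups Acting on Rational Surfaces with Isolated Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In his study of $\pi_1$ of smooth loci of log del Pezzo surfaces, Xu listed the finite groups acting with isolated fixed points on rational surfaces with quotient singularities. We determine these groups by a short argument which uses neither the classification of finite subgroups of the Cremona group nor that of finite subgroups of $\PGL_3(\C)$. The argument shows that two items of the list must be corrected. For example, $\GL_2(\F_3)$ is not on Xu's list, but it is the fundamental group of the smooth locus of a log del Pezzo surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a {\it log del Pezzo surface}, that is, a complex projective surface with quotient singularities and with $-K_R$ ample. The fundamental group of its smooth locus $R^{sm}$ is finite (\cite{GZ}, \cite{KM}). The universal cover of $R^{sm}$ therefore extends to a finite cover of $R$. This cover is a rational surface on which $\pi_1(R^{sm})$ acts freely outside a finite set, which led Xu \cite{Xu} to the following notion.

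\begin{defn}
An action of a finite group $G$ on a normal proper surface has {\it isolated fixed points} (IFP) if the surface has only quotient singularities and each $g\ne 1$ fixes finitely many points. A pair $(S,G)$ is {\it birational to an action with} IFP if some $G$-birational model of it has IFP.
\end{defn}

The main theorem of \cite{Xu}, Theorem 1.2 there, lists the groups which have such an action on a rational surface. Its proof runs through the tables of Dolgachev and Iskovskikh \cite{DI}. The purpose of this note is to give a direct proof. The statement in \cite{Xu} is not correct as it stands, so what we prove is the following corrected form. We write $\Phi_k$ for the $k$-th cyclotomic polynomial and $A:B$ for a semidirect product.

\begin{thm}\label{main}
A finite group $G$ has an action on a rational surface which is birational to an action with {\rm IFP} if and only if it is isomorphic to one of the following:
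\begin{enumerate}
\item a subgroup of $\GL_2(\C)$ all of whose abelian subgroups are cyclic;
\item a subgroup of $\PGL_2(\C)\times\PGL_2(\C)$ whose intersections $G_1,G_2$ with the two factors have coprime orders;
\item $\Z/n:\Z/k$, where $k\in\{3,4,6\}$ and a generator of $\Z/k$ acts as multiplication by an integer $s$ with $\Phi_k(s)\equiv 0 \pmod n$;
\item a group with subgroups $F\subset G^0\subset G$ such that
\begin{itemize}
\item $G^0$ has index $2$, and all its abelian subgroups are cyclic,
\item $F$ is cyclic of even order, is central in $G^0$, and is inverted by the elements of $G\setminus G^0$,
\item $G/F$ embeds in $\PGL_2(\C)$;
\end{itemize}
\item $(\Z/3)^2:H$, where $H\subset \SL_2(\F_3)$ is $\Z/2$, $\Z/4$ or $Q_8$.
\end{enumerate}
\end{thm}

There are two changes from \cite{Xu}. The groups $\Z/n:\Z/6$ replace the direct products $\Z/2\times(\Z/n:\Z/3)$. Item (4) contains Xu's groups $F_{4n}$ and $G_{4n}$, but also infinitely many groups absent from his list. Section \ref{pi1} shows that both changes are necessary.

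As in \cite{Xu}, the list comes with a geometric criterion.

\begin{thm}\label{criterion}
Let a finite group $G$ act faithfully on a smooth projective surface $S$. Then $(S,G)$ is birational to an action with {\rm IFP} if and only if
\begin{enumerate}
\item[(A)] every abelian subgroup of $G$ with a fixed point is cyclic, and
\item[(B)] every irreducible curve fixed pointwise by some $g\neq 1$ is rational.
\end{enumerate}
\end{thm}

For rational surfaces this is \cite[Theorem 1.3]{Xu}, where it is an outcome of the classification. Here it is proved first, and directly. Our second simplification is to identify only the group, and never the conjugacy class of the action. Thus a case is finished as soon as we find a fixed point, an invariant smooth rational curve, or an invariant pencil of rational curves.

Several ideas come from earlier work. The cycle of fixed curves and the blow-ups in the proof of (\ref{criterion}) are those of \cite[\S2]{Xu}. What we add is that two fixed curves can be separated so that neither meets a new fixed curve. The use of (A) on a minimal model goes back to Koll\'ar's treatment of abelian groups \cite[Lemma 12]{Ko}. Prokhorov \cite{Pr} determined, without the tables of \cite{DI}, the minimal actions on del Pezzo surfaces of degree at most $4$ which satisfy (B). Our first step in degree $4$ and our Lefschetz count on cubic surfaces follow his method, although we need much less. The reduction to cyclic and dihedral groups on $\P^1\times\P^1$ is in the spirit of \cite{Xu} and \cite{Mc}. Galois cohomology, which we use to realize (4), was applied to conic bundles with a group action in \cite{Be} and \cite{Bl}. None of the results of these papers is assumed below.

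\section{Local and Global Results}

\begin{notation}
Groups are finite and act faithfully. In Sections 2 and 3, $S$ is a smooth projective surface. We call $(S,G)$ {\it admissible} if (A) and (B) hold; this property passes to subgroups. A group is {\it listed} if it is of one of the types (1)--(5) of (\ref{main}). The finite subgroups of $\PGL_2=\PGL_2(\C)$ are called {\it polyhedral}. They are the cyclic groups, the dihedral groups $D_{2n}$ of order $2n$, $A_4$, $S_4$ and $A_5$, and they are of type (2). A {\it four-group} is a group $(\Z/2)^2$. The topological Euler characteristic is denoted by $e$.
\end{notation}

Near a fixed point, a finite group acts linearly in suitable analytic coordinates. Hence it acts faithfully on the tangent plane, and fixed subschemes are smooth. A noncyclic abelian group contains some $(\Z/p)^2$ with $p$ prime, and at a fixed point this subgroup acts as the diagonal group $\mu_p\times\mu_p$. We also recall that $e(S^P)\equiv e(S)\pmod p$ for a $p$-group $P$.

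\begin{lemma}\label{invariance}
For an abelian group, having a fixed point is an equivariant birational invariant of smooth projective surfaces. Admissibility is also such an invariant.
\end{lemma}
\begin{proof}
It suffices to consider the blow-up of an orbit. An abelian group fixing a point has a common eigenvector in the tangent plane, so it fixes a point of the exceptional curve. Moreover, exceptional curves are rational.
\end{proof}

\begin{proof}[Proof of (\ref{criterion})]
Let $\Sigma$ denote, on any smooth model, the union of the curves fixed pointwise by nontrivial elements.

Suppose that $X$ is a model with IFP. By (\ref{invariance}) we may assume that $S\to X$ is a morphism. It contracts $\Sigma$. Quotient singularities are rational, so $\Sigma$ consists of smooth rational curves and contains no cycle. This gives (B). Suppose that $A\cong(\Z/p)^2$ has a fixed point. The set $S^A$ is finite, and through each of its points pass exactly two curves fixed by nontrivial elements of $A$. Each of these curves is an $A$-invariant $\P^1$ on which $A$ acts through a group of order $p$, so it contains exactly two points of $S^A$. These curves therefore contain a cycle, which is impossible. This gives (A).

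Conversely, let $(S,G)$ be admissible. Blow up the singular points of $\Sigma$. The stabilizer of a point on an exceptional curve preserves a line in the tangent plane below. So it is abelian, and cyclic by (A). Thus every singular point $x$ of the new $\Sigma$ has a cyclic stabilizer, of order $r$ say. A generator acts on local coordinates $(\xi,\eta)$ with weights $(\alpha,\beta)$, where $\gcd(\alpha,\beta,r)=1$. Near $x$, the curve $\Sigma$ is the union of $C_1=\{\eta=0\}$ and $C_2=\{\xi=0\}$.

Let $j\geq1$ be the product of the primes dividing $r$ but not $\beta$. Then $\beta-j\alpha$ is prime to $r$. Blow up $j$ times the point of $C_1$ over $x$. The last exceptional curve has the coordinate $\eta/\xi^j$, of weight $\beta-j\alpha$, so it is not in $\Sigma$. Do the same along $C_2$, the first blow-up being shared. The preimage of $x$ is now a chain joining $C_1$ to $C_2$, and neither end of the chain is in $\Sigma$.

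After doing this equivariantly at all singular points, $\Sigma$ is a disjoint union of chains of smooth rational curves. Now blow up general orbits on $\Sigma$ until all its components have self-intersection at most $-2$. This adds no curve to $\Sigma$, because the stabilizer of a general point of $\Sigma$ consists of matrices $\diag(1,\zeta)$ and so acts faithfully on the exceptional curve. The chains can then be contracted to cyclic quotient singularities of a projective surface \cite{Ar}, on which $G$ acts with IFP.
\end{proof}

In the next two lemmas $(S,G)$ is admissible.

\begin{lemma}\label{commute}
Let $g\ne1$ fix an irreducible curve $C$ pointwise. If $h$ commutes with $g$ and preserves $C$, then $\langle g,h\rangle$ is cyclic.
\end{lemma}
\begin{proof}
By (B) we have $C\cong\P^1$, so $h$ fixes a point of $C$. Apply (A).
\end{proof}

\begin{lemma}\label{curve}
If $G$ fixes a point or preserves a smooth rational curve $C$, then $G$ is of type {\rm (1)} or {\rm (2)}.
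\end{lemma}
\begin{proof}
At a fixed point, the tangent representation and (A) give type (1). In the other case $G$ acts faithfully on the total space of the normal bundle $N_C$. Choose $j$ so that $L=N_C\otimes\omega_C^{j}$ has degree $0$ or $1$. Elements acting trivially on $C$ act trivially on $\omega_C$, so $G$ acts faithfully on $L$.

If $\deg L=1$, then $G\subset\GL(H^0(L))=\GL_2(\C)$. An abelian subgroup has an eigenvector in $H^0(L)$, fixes the zero of this section, and is therefore cyclic. If $\deg L=0$, then
$$G\subset\Aut(C)\times\GL(H^0(L))=\PGL_2\times\C^*\subset \PGL_2\times\PGL_2.$$
Here $G_2$ fixes $C$ pointwise, so $|G_1|$ and $|G_2|$ are coprime by (\ref{commute}).
\end{proof}

\begin{lemma}\label{product}
The action of $G\subset\PGL_2\times\PGL_2$ on $\P^1\times\P^1$ is admissible if and only if $|G_1|$ and $|G_2|$ are coprime.
\end{lemma}
\begin{proof}
Fixed curves are fibers of the projections, so (B) holds. Elements of order $p$ in $G_1$ and $G_2$ generate a group $(\Z/p)^2$ with a fixed point. Conversely, such a group acts as $\mu_p\times\mu_p$ on the tangent lines of the two fibers through that point, so it meets both $G_1$ and $G_2$ nontrivially.
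\end{proof}

\section{Classification of Groups Acting on Rational Surfaces with Isolated Fixed Points}\label{classification}

In this section $S$ is rational and $(S,G)$ is admissible. We show that $G$ is listed. By equivariant resolution and (\ref{criterion}), this is the ``only if'' part of (\ref{main}).

The equivariant minimal model program \cite{Is} contracts $S$ either to a $G$-conic bundle over $\P^1$, or to a del Pezzo surface with $\rank\Pic(S)^G=1$. In the second case the surface is $\P^2$, or $\P^1\times\P^1$, or has degree at most $6$. By (\ref{invariance}) it suffices to treat these surfaces. Their classical descriptions, recalled in each case, can be found in \cite[Chapter 8]{Do}.

\case{$S$ is a $G$-Ruled Surface}

\begin{prop}\label{pencil}
If $G$ preserves a pencil whose general member is an irreducible rational curve, then $G$ is of type {\rm (1)}, {\rm (2)} or {\rm (4)}.
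\end{prop}
\begin{proof}
After resolving the base points and contracting curves in fibers, we may assume that $S\to\P^1$ is a $G$-conic bundle. If all fibers are smooth, then $S$ is $\P^1\times\P^1$ or has a unique negative section, and (\ref{product}) or (\ref{curve}) applies. So let $x$ be the node of a singular fiber.

Let $F$ be the kernel of the action on the base. If $F=1$, then $G$ is polyhedral, so assume $F\neq1$. The group $F$ acts faithfully on a general fiber. It fixes $x$, so it contains no four-group. Hence $F$ is $\Z/n$ with $n\ge2$, or $D_{2n}$ with $n\geq3$ odd. In both cases the subgroup $F^0=\Z/n$ is normal in $G$.

The horizontal curves fixed by $F^0$ form a smooth $G$-invariant curve $\Gamma$ of degree $2$ over the base, with rational components. By (\ref{curve}) we may assume that $\Gamma$ consists of two disjoint sections $\Gamma_1,\Gamma_2$ which $G$ interchanges. Let $G^0$ be the subgroup preserving each of them; then $F\cap G^0=F^0$. The group $F^0$ acts on their normal bundles by faithful characters which are inverse to each other. Therefore $G^0$ centralizes $F^0$, and the other elements of $G$ invert it.

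{\it Suppose that $n$ is even}, so that $F=F^0$. By (\ref{commute}), the involution of $F$ is the only involution of $G^0$. A subgroup $(\Z/p)^2\subset G^0$ with $p$ odd would act on $\Gamma_1$ through a cyclic group, and would have a fixed point. So all abelian subgroups of $G^0$ are cyclic, and $G$ is of type (4).

{\it Suppose that $n$ is odd}. Put $m=\Gamma_1^2=\Gamma_2^2$. The bundle $N_\Gamma^{2}\otimes\omega_\Gamma^{m}$ has degree $0$ on both sections, so its space of sections $V$ is a sum of two lines. The elements outside $G^0$ interchange these lines. A generator of $F^0$ acts as $\diag(\zeta^2,\zeta^{-2})$, with $\zeta$ of order $n$. As $n$ is odd, $F$ acts faithfully on $\P(V)$. Together with the action on the base, this gives
$$G\subset\Aut(\P^1)\times\PGL(V),\qquad G_1\subset G^0,\quad G_2=F.$$
Suppose that $h\in G_1$ and $g\in F$ have the same prime order $p$. If $p$ is odd, then $g\in F^0$, and (\ref{commute}) fails for $\Gamma_1$. If $p=2$, then $F$ is nonabelian and acts irreducibly on $T_xS$, so $g$ interchanges the two components of the fiber through $x$. Thus $g$ is a reflection at $x$, and its fixed curve $C$ through $x$ is horizontal. Since $C$ passes through a node, it is not a section. It is therefore the only horizontal curve fixed by $g$, and $h$ preserves it. This again contradicts (\ref{commute}). So $G$ is of type (2).
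\end{proof}

\case{$S$ is a Toric Surface}

Suppose that $S$ is toric and that $G$ preserves its open torus $T$. The automorphism group of the variety $T$ is $T:\GL_2(\Z)$; let $W$ be the image of $G$ in $\GL_2(\Z)$. This always applies to the del Pezzo surface of degree $6$, where $T$ is the complement of the hexagon of lines and $W\subset D_{12}$.

\begin{prop}\label{toric}
In this situation, $G$ is listed if $|W|\leq 4$, or if $S$ is $\P^2$ or the del Pezzo surface of degree $6$.
\end{prop}
\begin{proof}
The group $N=G\cap T$ fixes the $T$-fixed points of $S$, so $N\cong\Z/n$. There are three possibilities for $W$.

If $W$ has exponent at most $2$, it preserves a primitive character $\chi$ of $T$ up to inversion. Apply (\ref{pencil}) to the pencil $\chi={\rm const}$.

If $W=\langle w\rangle$ has order $k\in\{3,4,6\}$, then $\Phi_k(w)=0$. In particular $1+w+\dots+w^{k-1}=0$, so every lift of $w$ to $G$ has order $k$. Such a lift acts on $N$ as $w$ does, so $G$ is of type (3).

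If $W$ is $S_3$ or $D_{12}$, an element $w$ of order $3$ is a commutator, so it centralizes the cyclic group $N$. Hence $n$ divides $\det(1-w)=3$. If $n=1$, then $G$ is dihedral. Let $n=3$. Then $N$ and a lift of $w$ generate a normal subgroup $(\Z/3)^2$. For $W=S_3$, an involution of $G$ either inverts this subgroup, giving type (5), or has eigenvalues $1$ and $-1$ on it, giving the group $\Z/3:\Z/6$ of type (3). For $W=D_{12}$, consider a reflection interchanging two adjacent rays of the fan. It lifts to an element $g$ of a four-group in $G$, and in suitable coordinates $g(x,y)=(cy,c^{-1}x)$. The fixed locus of $g$ in $T$ is the irreducible curve $x=cy$. The four-group preserves this curve, contrary to (\ref{commute}).
\end{proof}

\case{$S=\P^2$}

A nontrivial element of $G$ either has exactly three fixed points, or is a {\it homology}, whose fixed locus is a line and a point, called its center. Involutions are homologies, and the centralizer of a homology fixes its center. So $G$ contains no four-group.

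The next lemma also follows from the classical list of finite subgroups of $\PGL_3(\C)$. Instead we use Frobenius's theorem \cite[Theorem 7.4.5]{Go}: a finite group $G$ has a normal $p$-complement if $N_G(P)/C_G(P)$ is a $p$-group for every $p$-subgroup $P$.

\begin{lemma}\label{simple}
$G$ has no nonabelian simple subgroup.
\end{lemma}
\begin{proof}
We may suppose that $G$ itself is simple and nonabelian. Let $p$ be the least prime dividing $|G|$. By Frobenius's theorem, there are a $p$-subgroup $P$ and a prime $q>p$ dividing $|N_G(P)/C_G(P)|$. The preimage of $P$ in $\SL_3(\C)$ is nilpotent, hence monomial. The diagonal part of $P$ is cyclic by (A), and its image in $S_3$ is cyclic, so $P$ is generated by two elements. By Burnside's basis theorem, $q$ divides $|\GL_2(\F_p)|=p(p-1)^2(p+1)$. Thus $p=2$ and $q=3$. The unique involution $z$ of $P$ therefore commutes with an element $t$ of order $3$.

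We claim that $N_G(\langle t\rangle)$ has a fixed point and that no involution inverts $t$. If $t$ is a homology, the normalizer fixes its center, where $t$ acts as a scalar, and both statements follow. Otherwise $t$ is diagonal with distinct eigenvalues. Then $z$ is diagonal too, since an element transposing two fixed points of $t$ inverts $t$. So $z$ is the only involution in the cyclic group of diagonal elements of $G$. The normalizer of $\langle t\rangle$ then centralizes $z$, so it fixes the center of $z$ and has no other involution. This proves the claim.

By (A), every element of order $3$ commuting with $t$ lies in $\langle t\rangle$. Hence $t$ is central in any Sylow $3$-subgroup containing it, and generates its only subgroup of order $3$. So all subgroups of order $3$ in $G$ are conjugate, and none is inverted by an involution. As there is no four-group, {\it the product of two distinct involutions has odd order at least $5$}.

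The group $G$ has no fixed point. Otherwise it would embed in $\GL_2(\C)$, hence in $\SL_2(\C)$, and $z$ would be central. So its preimage in $\SL_3(\C)$ is irreducible. Fix an invariant Hermitian form. Each involution $w\in G$ is induced by the reflection along a unit vector $r_w$. If there are $m$ involutions, Schur's lemma applied to the sum of the orthogonal projections to the lines $\C r_w$ gives
\begin{equation}\label{frame}
\sum_w|\langle r_z,r_w\rangle|^2=m/3.
\end{equation}
Let $U$ be a plane containing $r_z$ and some other $r_w$, and suppose that it contains $k$ of these vectors. The dihedral group $\langle z,w\rangle$ shows that $k\geq5$. The $k$ reflections permute the corresponding lines. They do not commute, so they act irreducibly on $U$. By Schur's lemma again, the corresponding terms of (\ref{frame}) add up to $k/2$. Those with $w\ne z$ thus have average $(k/2-1)/(k-1)\geq3/8$. The planes $U$ partition the involutions $w\neq z$, and the term $w=z$ equals $1$. So the sum in (\ref{frame}) is at least $3m/8$, a contradiction.
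\end{proof}

\begin{prop}\label{plane}
If $S=\P^2$, then $G$ is listed.
\end{prop}
\begin{proof}
Assume $G\ne1$. By (\ref{simple}), a minimal normal subgroup $A$ is elementary abelian. If $A$ is cyclic, then $G$ fixes the center of a homology or preserves a triangle, and (\ref{curve}) or (\ref{toric}) applies.

Otherwise $A$ has no fixed point, so two of its elements have lifts $a,b\in\SL_3(\C)$ which do not commute. Then $ab=\omega ba$, with $\omega$ of order $3$. In a suitable basis and up to scalars, $a=\diag(1,\omega,\omega^2)$ and $b$ permutes the coordinates cyclically. The group $(\Z/3)^2$ which they generate in $\PGL_3(\C)$ is its own centralizer, so it equals $A$. Its normalizer is the Hessian group $A:\SL_2(\F_3)$ of order $216$ \cite[\S3.1]{Do}. A Sylow $3$-subgroup of the Hessian group contains $a$ and $\diag(1,1,\omega)$, and so violates (A). Hence $G/A$ is a $2$-subgroup of $\SL_2(\F_3)$, that is, a subgroup of $Q_8$. So $G$ is of type (5), or $G=A$ is of type (3).
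\end{proof}

\case{$S=\P^1\times\P^1$}

Let $G^0$ be the subgroup preserving both rulings. By (\ref{product}) we may assume that it has index $2$. Its subgroups $G_1$ and $G_2$ are conjugate in $G$ and have coprime orders, so they are trivial. Thus $G^0$ acts faithfully on each factor.

Suppose that $G^0$ is $A_4$, $S_4$ or $A_5$. These groups have trivial center, and their automorphism groups are $S_4$, $S_4$ and $S_5$. So $G$ is $G^0\times\Z/2$, $S_4$ or $S_5$. In each case some involution outside $G^0$ lies in a four-group. This involution has the form $(x,y)\mapsto(\gamma y,\gamma^{-1}x)$ with $\gamma\in\PGL_2$, and its fixed locus is one irreducible curve. This contradicts (\ref{commute}).

Hence $G^0$ is cyclic or dihedral, and has a cyclic subgroup $N$ of index at most $2$ which is normal in $G$. (If $G^0$ is a four-group, take a subgroup of order $2$ which is central in the $2$-group $G$.) If $N=1$, then $|G|\le4$ and $G$ is polyhedral. Otherwise $N$ has four fixed points. The complement of the four fibers through them is a $G$-invariant torus, on which $N$ acts by translations. So $|W|\leq4$, and $G$ is listed by (\ref{toric}).

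\case{$S$ is the del Pezzo Surface of Degree 5}

Here $\Aut(S)=S_5$. Since $e(S)=7$, every $2$-subgroup has a fixed point. So $G$ contains no four-group, and $G\not\supset A_5$. Hence $G$ lies in $S_4$, in $S_3\times S_2\cong D_{12}$, or in $\Z/5:\Z/4$. It is therefore polyhedral or equal to $\Z/5:\Z/4$, which is of type (3).

\medskip
In the next three cases we use the following consequence of (B): {\it no $g\ne1$ acts trivially on an anticanonical curve}. Indeed, such a curve would be smooth, hence of genus $1$.

\case{$S$ is a del Pezzo Surface of Degree 4}

Write $S=\{\sum x_i^2=\sum a_ix_i^2=0\}\subset\P^4$. The group $G$ acts on the pencil of quadrics through $S$. It permutes the five singular members, whose vertices are the coordinate points. The kernel $A$ of the action on the pencil consists of sign changes. Up to a global sign, a nontrivial sign change involves one or two coordinates. The first kind fixes a hyperplane section, so it does not occur in $A$. Two disjoint pairs cannot occur either, since their product is of the first kind. Writing $\iota_{ij}$ for the change of sign of $x_i$ and $x_j$, we get, after renumbering,
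$$A=1,\qquad A=\{1,\iota_{01}\},\qquad\text{or}\qquad A=\{1,\iota_{01},\iota_{02},\iota_{12}\}.$$
If $A=1$, then $G$ is polyhedral. Otherwise $G$ preserves the triple of indices $\{2,3,4\}$ or $\{0,1,2\}$ respectively. An automorphism of $\P^1$ fixing three points is trivial, so $G/A\subset S_3$. If $|A|=2$, then $G$ is cyclic, dihedral, or the binary dihedral group of order $12$, which is of type (1). If $|A|=4$, then $G/A$ acts faithfully on $A$, so $G$ is $(\Z/2)^2$, $D_8$, $A_4$ or $S_4$. In all cases $G$ is listed.

\case{$S$ is a Cubic Surface}

We show that $\rank\Pic(S)^G>1$, so that this case does not arise. By the Lefschetz formula,
\begin{equation}\label{lefschetz}
\sum_{g\in G}\bigl(e(S^g)-3\bigr)=|G|\,\bigl(\rank\Pic(S)^G-1\bigr).
\end{equation}
The identity contributes $6$. For $g\ne1$, the fixed locus in $\P^3$ contains no plane, so it consists of disjoint points and lines. As $S^g$ is smooth, each of these lines lies in $S$ or meets $S$ in three distinct points.

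{\it Elements $g\neq 1$ of odd order have $e(S^g)\geq3$.} Lift $g$ to a matrix $\diag(\lambda_0,\dots,\lambda_3)$ preserving the cubic form; this lift has odd order. Since $S$ is smooth, for each $i$ the form contains a monomial $x_i^2x_j$, so that $\lambda_i^2\lambda_j=1$. We can take $j=i$ if the $i$-th coordinate point is not on $S$. Suppose that $e(S^g)\leq2$. Then at most two coordinate points lie on $S$, so we may assume $\lambda_0^3=\lambda_1^3=1$. The relations for $i=2,3$ now give $\lambda_2^3=\lambda_3^3=1$, because the orders are odd. So $g$ has order $3$ and has a multiple eigenvalue. Then $e(S^g)$ is positive and congruent to $9$ modulo $3$, a contradiction.

{\it The elements of even order} are grouped according to the involution $z\in\langle g\rangle$. Since $e(S^z)$ is odd, one fixed line $L=\{x_0=x_1=0\}$ of $z$ lies in $S$, and the other, $\{x_2=x_3=0\}$, meets $S$ in three points. The equation of $S$ is thus
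$$f(x_0,x_1)+x_0q_0(x_2,x_3)+x_1q_1(x_2,x_3)=0,\qquad f\neq0.$$
By smoothness along $L$, the quadratic forms $q_0,q_1$ have no common zero, so we may assume that they span $\langle x_2^2,x_3^2\rangle$. An element of $C_G(z)$ fixing the three points can be scaled to fix $x_0$ and $x_1$. It then preserves $q_0$ and $q_1$, so it is $\diag(1,1,\pm1,\pm1)$, and hence is $1$ or $z$. Therefore $C_G(z)/\langle z\rangle$ embeds in the group $S_3$ of permutations of the three points.

If $z\in\langle g\rangle$, then $S^g\subset S^z$ and $e(L^g)=2$. So $e(S^g)-3$ equals $2$, $0$ or $-1$ according as $g$ is $z$, induces a transposition, or induces a $3$-cycle. Each $3$-cycle has at most one lift of even order. The elements belonging to $z$ thus contribute at least $2-1-1=0$, and the sum (\ref{lefschetz}) is positive.

\case{$S$ is a del Pezzo Surface of Degree 2}

Write $S=\{y^2=f(x_0,x_1,x_2)\}\subset\P(1,1,1,2)$, with $f$ a smooth quartic. The covering involution of $S\to\P^2$ fixes a curve of genus $3$, so $G$ acts faithfully on $\P^2$. By (\ref{plane}) it suffices to show that this action is admissible. Condition (B) is automatic on $\P^2$. Suppose that $A\cong(\Z/p)^2$ fixes a point of $\P^2$. If $p$ is odd, then $A$ fixes the points above it, contrary to (A). If $p=2$, we may assume that $A$ acts on $\P^2$ by sign changes. Being irreducible, $f$ is then even in each variable. The involution $(-x_0,x_1,x_2,y)$ fixes the anticanonical curve $x_0=0$, so $A$ contains $(-x_0,x_1,x_2,-y)$ instead. Likewise it contains $(x_0,-x_1,x_2,-y)$. Their product is $(x_0,x_1,-x_2,y)$, which fixes the curve $x_2=0$, a contradiction.

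\case{$S$ is a del Pezzo Surface of Degree 1}

The base point of $|-K_S|$ is fixed by $G$, so (\ref{curve}) applies. This completes the proof that $G$ is listed.

\section{Group Actions Realizing the List}

\begin{proof}[Proof of the ``if'' part of (\ref{main})]
By (\ref{criterion}), it suffices to find an admissible action of each listed group on a rational surface.

A group of type (1) acts on $\P^2\supset\C^2$, and (A) and (B) are clear. For type (2), use (\ref{product}). A group of type (5) acts on $\P^2$ as a subgroup of the Hessian group. Its only subgroup of the form $(\Z/p)^2$ is the normal one, which has no fixed point.

For type (3), let $\zeta$ be a primitive $k$-th root of unity, and let $T$ be the torus with character lattice $\Z[\zeta]$. The quotient $\Z[\zeta]/(n,\zeta-s)\cong\Z/n$ defines a cyclic subgroup $N\subset T$. Together with the automorphism of $T$ given by $\zeta$, it generates $G$. The action extends to the toric surface of the invariant square or hexagonal fan. An element outside $N$ has finitely many fixed points in $T$. It has none on the boundary, because a nontrivial rotation preserves no nonzero cone of the fan. So all fixed curves are boundary curves, and (B) holds. Stabilizers of boundary points lie in $N$, and those of points of $T$ embed in $\Z/k$, so (A) holds.

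For type (4), let $B=G/F$ act faithfully on $K=\C(t)$, and put $B^0=G^0/F$. Let $\varepsilon:G\to\{\pm1\}$ have kernel $G^0$, and let $M$ be the group $K^*$ with the action $g*c=g(c)^{\varepsilon(g)}$. Tensoring the augmentation sequence of $\Z[B/B^0]$ with $K^*$ gives
$$1\to M\to\Ind_{B^0}^BK^*\to K^*\to1.$$
We have $H^1(B,K^*)=0$ by Hilbert's Theorem 90, and $H^2(B^0,K^*)=0$ by Tsen's theorem. So $H^2(B,M)=0$ by Shapiro's lemma. By the inflation-restriction sequence, the map $H^1(G,M)\to\Hom(F,M)^B$ is then surjective (see \cite{Se} for these facts). A faithful character $\chi:F\to\C^*\subset M$ is $B$-invariant, by the hypothesis on $F$. Hence it extends to a cocycle $(c_g)_{g\in G}$, with $c_{gh}=c_g\cdot(g*c_h)$. The formula
$$g(w)=(c_g\,w)^{\varepsilon(g)}$$
defines a faithful action of $G$ on $\C(t,w)$. Choose a smooth projective $G$-model on which $t$ is a morphism to $\P^1$. A fixed curve either lies in a fiber, or is one of the sections $w=0,\infty$ fixed by $F$. So (B) holds.

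The involution $z\in F$ is the only involution of $G^0$. So any subgroup $(\Z/p)^2$ of $G$ is a four-group $\langle z,h\rangle$ with $h\notin G^0$. Choose $t$ so that $h(t)=-t$, and write $h(w)=f(t)/w$. From $h^2=1$ we get $f(-t)=f(t)$. Factoring $f$ as a function of $t^2$, we can write $f(t)=a(t)a(-t)$ with $a\in K^*$. After replacing $w$ by $w/a(t)$, we have
$$z(t,w)=(t,-w),\qquad h(t,w)=(-t,1/w).$$
This four-group has no fixed point on $\P^1\times\P^1$. By (\ref{invariance}) it has none on our model, so (A) holds.
\end{proof}

\section{$\pi_1$ of Smooth Loci of Log Del Pezzo Surfaces}\label{pi1}

By (\ref{main}), the group $\pi_1(R^{sm})$ is listed for every log del Pezzo surface $R$. We do not determine here which listed groups arise in this way. The following example, which is independent of the previous sections, shows that the larger family (4) is needed for this question too.

Let $\bar T\subset\SL_2(\C)$ be the binary tetrahedral group, with its classical invariants
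$$f_6=xy(x^4-y^4),\qquad f_8=x^8+14x^4y^4+y^8.$$
Let $G$ be generated by $\bar T$ and $\diag(\zeta^3,\zeta)$, where $\zeta=e^{2\pi i/8}$. This is the reflection group no.~12 of \cite{ST}, and it is isomorphic to $\GL_2(\F_3)$. It preserves $f_6$ and $f_8$, contains $\bar T$ with index $2$, and its scalars are $\pm1$. Put $f=f_6f_8$ and
$$X=\{uv=f(x,y)\}\subset\P(1,1,7,7).$$
Let $G$ act linearly on $(x,y)$, with $\bar T$ fixing $u$ and $v$ and the other elements interchanging them.

\begin{prop}\label{example}
$X$ is a rational log del Pezzo surface on which $G$ acts with {\rm IFP}. The quotient $R=X/G$ is a log del Pezzo surface with $\pi_1(R^{sm})\cong\GL_2(\F_3)$.
\end{prop}
\begin{proof}
Since $f$ has no multiple factor, $X$ is smooth except for two cyclic quotient singularities at $x=y=0$. By adjunction $-K_X=\sO_X(2)$ is ample. Write $f(1,y)=yh(y)$, where $h(0)=1$. The injective map $(u,r)\mapsto(1:ur:u:rh(ur))$ embeds $\C^2$ as a Zariski open subset of $X^{sm}$. So $X$ is rational and $X^{sm}$ is simply connected.

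The element $-1$ acts as $(x:y:-u:-v)$. Its fixed points satisfy $x=y=0$ or $u=v=0$, so they are finite in number. Let $g$ be nonscalar. A smooth point fixed by $g$ lies over one of the two eigenlines of $g$. Over the line spanned by an eigenvector $p$ with eigenvalue $\lambda$ lies the affine conic $uv=f(p)$. If $g\in\bar T$, it acts on this conic by $(u,v)\mapsto\lambda^{-7}(u,v)$. Here $\lambda\neq1$ and $\lambda^{12}=1$, so at most the origin is fixed. If $g\notin\bar T$, it acts by $(u,v)\mapsto\lambda^{-7}(v,u)$. Its fixed points then lie on the line $v=\lambda^7u$, which is not a component of the conic. So the action has IFP.

It follows that $X\to R$ is \'etale outside a finite set, so $R$ is a log del Pezzo surface. Removing finitely many points from a smooth surface does not change $\pi_1$. Hence $\pi_1(R^{sm})\cong G$.
\end{proof}

\begin{rem}
We compare (\ref{main}) with \cite[Theorem 1.2]{Xu}. Items (1), (2), (5) and the groups $\Z/n:\Z/3$ are the same in both. Xu's group $H_{4n}$ is $\Z/n:\Z/4$. His groups $F_{4n}$ and $G_{4n}$, where $n\equiv2\pmod4$, are of type (4), with $G^0$ dicyclic of order $2n$ and $F$ generated by $(x,y)\mapsto(-x,-y)$.

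The group $\GL_2(\F_3)$ is not contained in any group on Xu's list. It contains a four-group, which excludes his item (1). It has a unique minimal normal subgroup and is not polyhedral, which excludes (2). The groups in his items (3) and (4) are metabelian, and those in (5) have order dividing $72$. So the groups $\Z/m:\GL_2(\F_3)$, with $m$ prime to $6$ and the action given by $\det=\pm1$, are all missing. They are of type (4), with $G^0=\Z/m\times\SL_2(\F_3)$ and $F=\Z/2m$. They are lost in the treatment of exceptional conic bundles in \cite[Proposition 3.11]{Xu}, where elements acting trivially on the Picard group are said to fix a curve of positive genus. In fact $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$ fixes no curves other than two rational sections.

Finally, groups of types (1), (2), (4) and (5) have no nonabelian subgroup of odd order, and $\Phi_3$ takes only odd values. So the only listed group of order $42$ containing $\Z/7:\Z/3$ is $\Z/7:\Z/6$, which has trivial center. Thus $\Z/7:\Z/6$ occurs and is not on Xu's list, while $\Z/2\times(\Z/7:\Z/3)$ is on his list and does not occur. Here the action on the surface of degree $6$ found in \cite{Xu} is the right one, but the group is not a direct product, because the standard Cremona involution inverts the torus.
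\end{rem}

\end{document}
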